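\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amscd}
\title{Hochschild cochains and deformations of Fourier-Mukai kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lr}{\longrightarrow}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\fin}{\quad q.e.d.\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

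\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's theorem that a Fourier-Mukai equivalence extends to the first order deformations matched by Hochschild cohomology. The kernel is lifted by solving two linear equations in a \v{C}ech-Hochschild complex. The deformed transform is then computed by a complex of exact functors, from which the equivalence follows formally. Neither Atiyah classes nor a general deformation theory of categories is used.
\end{abstract}

\section{Introduction}

A smooth complex projective variety $X$ can be deformed to first order as a gerbe, as a scheme, and in a non-commutative direction. These directions make up the space
$$HT^2(X)=H^2(X,\oO_X)\oplus H^1(X,T_X)\oplus H^0(X,\wedge^2T_X),$$
which is isomorphic to the Hochschild cohomology $HH^2(X)$. To each $u\in HT^2(X)$, Toda~\cite{To} attached an Abelian category $\Coh(X,u)$, linear over $\Lambda=\CC[\ep]/(\ep^2)$. Write $D^b(X,u)$ for its bounded derived category. An equivalence $\Phi\colon D^b(X)\to D^b(Y)$ between two such varieties induces an isomorphism $\phi_T\colon HT^2(X)\to HT^2(Y)$, and Toda proved the following.

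\begin{thm}[Toda~\cite{To}]\label{main}
Let $u\in HT^2(X)$ and $v=\phi_T(u)$. The kernel of $\Phi$ lifts to a perfect complex on the corresponding deformation of $X\times Y$, and the lift defines an equivalence $\Phi^\dag$ which fits into a 2-commutative diagram
\begin{equation}\label{diagram}
\begin{CD}
D^b(X) @>{i_*}>> D^b(X,u) @>{\dL i^*}>> D^-(X)\\
@V{\Phi}VV @VV{\Phi^\dag}V @VV{\Phi^-}V\\
D^b(Y) @>{i_*}>> D^b(Y,v) @>{\dL i^*}>> D^-(Y).
\end{CD}
\end{equation}
\end{thm}

Toda's proof relies on C\u{a}ld\u{a}raru's expression of the HKR isomorphism through the universal Atiyah class~\cite{Cal2}. It compares this class with the exponential Atiyah class of the kernel, and then assembles the lift from local connections and \v{C}ech homotopies.

Later work supplies a more abstract approach to the lifting. Within the theory of Abelian deformations~\cite{LV}, Lowen constructed an obstruction to lifting complexes~\cite{Lo1} and identified it with the action of a Hochschild class, using $B_\infty$-structures~\cite{Lo2}. Dinh Van, Liu and Lowen~\cite{DLL} showed that Toda's categories belong to that theory. To reach Theorem~\ref{main} in this way one needs all of these results, together with a comparison of several models of Hochschild cohomology and of their actions on the kernel. For related work, see \cite{Li,HT} on commutative thickenings, \cite{ABP} on formal quantizations, and \cite{Mo,Ku} for $\infty$-categorical treatments of the commutative and gerby directions.

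We prove Theorem~\ref{main}, in the precise form of \cite[Theorem 4.7]{To}, directly from the definitions. The proof rests on two observations.
\begin{itemize}
\item The cocycle $u$ which defines the deformation is also a Hochschild cocycle, and the axioms for a deformed module are the three components of one equation $D\theta=u$. Thus a single complex computes both the HKR isomorphism and the obstruction, and no comparison theorem is needed.
\item The functor $\Phi^\dag$ is computed by a bounded complex of exact $\Lambda$-linear functors. These commute with reduction modulo $\ep$. This gives both squares of (\ref{diagram}), and their compatibility with adjunction, at the level of complexes.
\end{itemize}

Several ideas are borrowed. The plan of lifting the kernel and concluding by adjunction and d\'evissage is Toda's. Lifting an injective resolution term by term, and recognizing a Hochschild class in the square of the lifted differential, is due to Lowen~\cite{Lo1,Lo2}. Our cochain complex is a \v{C}ech version of that of Gerstenhaber and Schack~\cite{GS}, which was related to $\Coh(X,u)$ in~\cite{DLL}. No result of these papers is assumed. Besides the theorems needed to define $\phi_T$, we use only standard homological algebra of sheaves.

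\section{Hochschild cohomology and the bar resolution}

All varieties are smooth and projective over $\CC$. We view $D^b(X)$ and $D^-(X)$ as categories of complexes of $\oO_X$-modules with coherent cohomology. A kernel $\pP\in D^b(X\times Y)$ defines the functor $\dR p_{2*}(\pP\dotimes p_1^*(-))$, and kernels compose by the convolution
$$L\circ K=\dR p_{13*}(p_{23}^*L\dotimes p_{12}^*K).$$
By Orlov's theorem~\cite{Or}, an exact $\CC$-linear equivalence $\Phi\colon D^b(X)\to D^b(Y)$ has a kernel $\pP$, unique up to isomorphism. Hence the kernel $\eE$ of $\Phi^{-1}$ satisfies $\eE\circ\pP\cong\oO_{\Delta_X}$ and $\pP\circ\eE\cong\oO_{\Delta_Y}$. In particular $\pP$ also defines an equivalence $\Phi^-\colon D^-(X)\to D^-(Y)$.

Put $HH^2(X)=\Ext^2_{X\times X}(\oO_\Delta,\oO_\Delta)$. The isomorphism $\phi\colon HH^2(X)\to HH^2(Y)$ is the one induced by $\pP\circ(-)\circ\eE$ (see~\cite{Cal}). Convolving with $\pP$ on the right, we get
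\begin{equation}\label{phi}
\phi(\xi)\circ\pP=\pP\circ\xi\quad\mbox{in }\Ext^2_{X\times Y}(\pP,\pP).
\end{equation}

Next we write the HKR isomorphism in terms of cochains. A \emph{bimodule} on $X$ is a sheaf of modules over $\oO_X\otimes_\CC\oO_X$. Extending scalars to $\Delta^{-1}\oO_{X\times X}$ turns a bimodule $M$ into a sheaf $\widetilde M$ on $X\times X$, supported on the diagonal. Since kernels act from the first factor to the second, we let the right action correspond to the first factor. The functor $M\mapsto\widetilde M$ is a localization on stalks. It is therefore exact, and it sends $\oO_X$ to $\oO_\Delta$.

Let $\Br\to\oO_X$ be the bar resolution. Its terms are $\Br_q=\oO_X^{\otimes(q+2)}$, with tensor products over $\CC$, and its differential is the alternating sum of the products of adjacent factors. A finite open cover $\{U_i\}$ gives a resolution $\check C$ of the constant sheaf $\CC$ by extensions by zero, $\check C_p=\bigoplus\CC_{U_{i_0\cdots i_p}}$. Put
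$$B=B_X=\Br\otimes_\CC\check C.$$
The augmented bar complex is contractible as a complex of right modules. So $B\otimes_{\oO_X}E\to E$ is a quasi-isomorphism for every bounded complex $E$ of $\oO_X$-modules.

For a bimodule $M$, let $C^\bullet(M)=\Hom(B_\bullet,M)$. Explicitly,
$$C^n(M)=\bigoplus_{p+q=n}\ \prod_{i_0,\dots,i_p}\Gamma\bigl(U_{i_0\cdots i_p},\mathcal{H}om_\CC(\oO_X^{\otimes q},M)\bigr),\qquad D=b+(-1)^q\delta,$$
where $b$ and $\delta$ are the Hochschild and \v{C}ech differentials. We list components by increasing $q$. For $s=(s_i)\in C^0(M)$ and $\theta=(g_{ij},h_i)\in C^1(M)$ we then have
\begin{equation}\label{D}
Ds=(\delta s,\ bs),\qquad D\theta=(\delta g,\ bg-\delta h,\ bh),
\end{equation}
with $bg(a)=ag-ga$ and $bh(a,a')=ah(a')-h(aa')+h(a)a'$.

We represent $u\in HT^2(X)$ by alternating \v{C}ech cocycles $(\alpha_{ijk},\beta_{ij},\gamma)$ on an affine cover. Regard $\beta_{ij}$ as a derivation and set $\gamma(a,a')=\langle\gamma,da\wedge da'\rangle$. Each of the three components is killed by both $b$ and $\delta$. Thus $u$ is a cocycle in $C^2(\oO_X)$, that is, a chain map $B\to\oO_X[2]$.

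\begin{defi}
The class $I_X(u)\in HH^2(X)$ is given by the roof
$$\oO_\Delta\stackrel{\sim}{\longleftarrow}\widetilde B\stackrel{u}{\lr}\oO_\Delta[2].$$
\end{defi}

This is the HKR map used in \cite[Section 2]{To}, with the sign conventions spelled out. Indeed $\widetilde{\Br}$ is a flat resolution of $\oO_\Delta$, and $\Delta^*\widetilde{\Br}$ is the complex of Hochschild chains. The adjoint of $I_X(u)$ is the map $a_0\otimes\cdots\otimes a_q\mapsto a_0\,da_1\wedge\cdots\wedge da_q$ followed by contraction with $u$. The map $I_X$ is bijective~\cite{Sw,Ye}, and by definition
$$\phi_T=I_Y^{-1}\,\phi\, I_X.$$

\section{First order deformations of $\Coh(X)$}

In this section we recall Toda's categories, prove two basic facts about them, and state the theorem precisely.

Let $\oO_X^u$ be the sheaf of $\Lambda$-algebras which on $U_i$ is $\oO_{U_i}\otimes_\CC\Lambda$ with the product
$$a*a'=aa'+\ep\gamma(a,a').$$
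The gluing identifies the section $a$ in the $i$-th chart with $a+\ep\beta_{ij}(a)$ in the $j$-th chart.

\begin{defi}[Toda~\cite{To}]
An object of $\Mod(X,u)$ consists of left $\oO_X^u|_{U_i}$-modules $F_i$ and isomorphisms $\psi_{ij}\colon F_i|_{U_{ij}}\to F_j|_{U_{ij}}$ such that
$$\psi_{jk}\psi_{ij}=(1-\ep\alpha_{ijk})\psi_{ik}.$$
The objects with all $F_i$ coherent form $\Coh(X,u)$, and $D^b(X,u)=D^b(\Coh(X,u))$.
\end{defi}

Locally these are modules over a sheaf of rings, and the usual homological algebra of ringed spaces applies. In particular $\Mod(X,u)$ is a Grothendieck category. It has flat generators, namely the extensions by zero of free modules on open subsets of the $U_i$. A complex is \emph{perfect} if it is locally quasi-isomorphic to a bounded complex of free modules of finite rank.

The objects killed by $\ep$ are the $\oO_X$-modules. Their inclusion is denoted by $i_*$, and its left adjoint is $i^*F=F/\ep F$. An $\oO_X$-module is coherent over $\oO_X^u$ if and only if it is coherent over $\oO_X$, because the ideal $\ep\oO_X^u$ is finitely generated. Over any sheaf of rings, coherence is preserved by kernels, cokernels and extensions. So $\oO_X^u$ is coherent over itself, and the sequence
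\begin{equation}\label{dev}
0\lr\ep F\lr F\lr F/\ep F\lr0
\end{equation}
shows that $i_*\Coh(X)$ generates $D^b(X,u)$ as a triangulated category.

Recall that a $\Lambda$-module is flat if and only if the kernel of $\ep$ equals its image. We will apply the next lemma on stalks.

\begin{lem}\label{flat}
Let $A$ be a flat $\Lambda$-algebra, $A_0=A/\ep A$, and $M$ a bounded above complex of $\Lambda$-flat $A$-modules. Then $A_0\dotimes_AM=M/\ep M$. If $M/\ep M$ has Tor-amplitude in $[m,n]$ over $A_0$, then so does $M$ over $A$.
\end{lem}
\pf A flat resolution $Q\to M$ is a quasi-isomorphism of bounded above complexes of flat $\Lambda$-modules, so it remains one modulo $\ep$. This proves the first claim. It follows that $N\dotimes_AM=N\dotimes_{A_0}M/\ep M$ for every right module $N$ killed by $\ep$. By (\ref{dev}), every right module is an extension of two such modules.\fin

\begin{lem}\label{coh}
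The natural functor $D^b(X,u)\to D^b_{\Coh}(\Mod(X,u))$ is an equivalence.
\end{lem}
\pf Let $F,G$ be coherent, and let $\xi\in\Ext^n(F,G)$ with $n>0$, computed in $\Mod(X,u)$. By the effaceability criterion \cite[3.1.16]{BBD}, it suffices to embed $G$ in a coherent object in which $\xi$ becomes zero. Note that $\Ext^*(F,-)$ commutes with filtered colimits. This follows from the local-to-global spectral sequence, since $X$ is Noetherian and $F$ locally has finite free presentations of any length.

The class $\xi$ dies in the injective hull $J$ of $G$. The kernel $J_0$ of $\ep$ on $J$ is the injective hull of the coherent sheaf $G\cap J_0$ among $\oO_X$-modules. Such a hull is quasi-coherent \cite[II.7.18]{Ha}, so $J_0$ is the filtered union of its coherent subsheaves. The map $\ep\colon J\to J_0$ is onto, since a local homomorphism $\ep\oO_X^u\to J$ extends to $\oO_X^u$.

Now $J$ is the filtered union of the preimages $\ep^{-1}M$ of the coherent $M\subset J_0$. So $\xi$ dies in some $\ep^{-1}M\supset G$. This object is an extension of $M$ by $J_0$, whose class comes from $\Ext^1(M,N)$ for some coherent $N\subset J_0$. It is therefore a filtered union of extensions of $M$ by coherent subsheaves of $J_0$. One of these contains $G$ and kills $\xi$.\fin

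We identify the two categories in Lemma~\ref{coh}. Flat resolutions then define $\dL i^*\colon D^b(X,u)\to D^-(X)$.

Let $v=(\alpha',\beta',\gamma')$ be a cocycle on a cover $\{V_j\}$ of $Y$. Put $\check u=(\alpha,-\beta,\gamma)$ and
$$Z=X\times Y,\qquad w=-p_1^*\check u+p_2^*v,$$
with the cover $\{U_i\times V_j\}$. Pull-back of functions gives a homomorphism $p_2^{-1}\oO_Y^v\to\oO_Z^w$. Since $-\gamma(a,a')=\gamma(a',a)$, it also gives an anti-homomorphism $p_1^{-1}\oO_X^u\to\oO_Z^w$, and the two images commute. So a perfect complex $\pP^\dag\in D^b(Z,w)$ defines a functor
$$\Phi^\dag(F)=\dR p_{2*}\bigl(\pP^\dag\dotimes_{p_1^{-1}\oO_X^u}p_1^{-1}F\bigr).$$
The twists $-p_1^*\alpha$ and $p_1^*\alpha$ cancel in the tensor product. It is thus an ordinary complex of sheaves on each $X\times V_j$, with gluing twisted by $\alpha'$, and $\Phi^\dag(F)$ lies in $D(\Mod(Y,v))$. By associativity of the tensor product, this is the functor of \cite[Section 4]{To}. The precise form of Theorem~\ref{main} is as follows.

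\begin{thm}\label{mt}
Let $\Phi\colon D^b(X)\to D^b(Y)$ be an equivalence with kernel $\pP$, and let $v=\phi_T(u)$. There is a perfect complex $\pP^\dag\in D^b(X\times Y,-p_1^*\check u+p_2^*v)$ with $\dL i^*\pP^\dag\cong\pP$, such that $\Phi^\dag$ is an equivalence $D^b(X,u)\to D^b(Y,v)$ and the diagram (\ref{diagram}) is 2-commutative.
\end{thm}

\section{Characteristic classes and FM-transforms}

Here we translate (\ref{phi}) into a statement about cochains on $X\times Y$. The following is the bar complex form of the characteristic morphism (cf.~\cite{BF,Lo2}).

\begin{defi}
Let $Z$ be any variety, $w$ a cocycle representing a class in $HT^2(Z)$, and $\pP$ a bounded complex of $\oO_Z$-modules. The class $\chi_\pP(w)\in\Ext^2_Z(\pP,\pP)$ is given by the roof
$$\pP\stackrel{\sim}{\longleftarrow}B_Z\otimes_{\oO_Z}\pP\stackrel{w\otimes1}{\lr}\pP[2].$$
\end{defi}

This class is linear in $w$, and the roof is natural in $\pP$. The class is also unchanged when the cover is refined, since a refinement induces a map between the resolutions $\check C$.

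\begin{prop}\label{char}
For every $\pP\in D^b(X\times Y)$ we have
$$\chi_\pP(p_2^*v)=I_Y(v)\circ\pP,\qquad\chi_\pP(p_1^*\check u)=\pP\circ I_X(u).$$
\end{prop}
\pf Represent $\pP$ by a bounded complex of vector bundles on $Z=X\times Y$, and use the cover $\{X\times V_j\}$. Let $B_{Z/X}$ be the quotient of $B_Z$ obtained by forming the bar resolution over $p_1^{-1}\oO_X$ instead of $\CC$. The cocycle $p_2^*v$ is $p_1^{-1}\oO_X$-multilinear, so it factors through $B_{Z/X}$. We may therefore compute $\chi_\pP(p_2^*v)$ with $B_{Z/X}$.

The convolution $\widetilde B_Y\circ\pP$ needs no derived functors: the sheaves in question are supported on $X\times\Delta_Y$, which $p_{13}$ maps isomorphically onto $Z$. Pull-back of sections gives chain maps
$$\widetilde B_Y\circ\pP\ \longleftarrow\ p_2^{-1}B_Y\otimes_{p_2^{-1}\oO_Y}\pP\ \lr\ B_{Z/X}\otimes_{\oO_Z}\pP,$$
which are linear over $R=p_1^{-1}\oO_X\otimes_\CC p_2^{-1}\oO_Y$. Each of the three complexes maps quasi-isomorphically to $\pP$ by the augmentation, and maps to $\pP[2]$ by $v$. The two arrows commute with all these maps. Hence $I_Y(v)\circ\pP$ and $\chi_\pP(p_2^*v)$ agree in the derived category of $R$-modules. The stalks of $\oO_Z$ are localizations of those of $R$, so $\oO_Z\otimes_R(-)$ is exact and is the identity on $\oO_Z$-modules. Applying it gives the first formula.

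Let $\sigma$ exchange the factors of $X\times X$. By symmetry, the first formula gives $\chi_\pP(p_1^*\check u)=\pP\circ\sigma_*I_X(\check u)$. The reversal
$$a_0\otimes\cdots\otimes a_{q+1}\longmapsto(-1)^{q(q+1)/2}\,a_{q+1}\otimes\cdots\otimes a_0$$
is an automorphism of the augmented bar complex which exchanges the left and right actions. It changes the sign of $\beta$, and it fixes $\alpha$ and the skew form $\gamma$. Therefore $\sigma_*I_X(\check u)=I_X(u)$.\fin

\section{Proof of the main theorem}

In the situation of Theorem~\ref{mt}, Proposition~\ref{char} and (\ref{phi}) give
\begin{equation}\label{zero}
\chi_\pP(-p_1^*\check u+p_2^*v)=-\pP\circ I_X(u)+\phi(I_X(u))\circ\pP=0.
\end{equation}
So the kernel $\pP^\dag$ is provided by the next proposition, in which $Z$ and $w$ are arbitrary.

\begin{prop}\label{lift}
Let $\pP\in D^b(Z)$ satisfy $\chi_\pP(w)=0$. Then there is a bounded complex $\pP^\dag$ of flat objects of $\Mod(Z,w)$ which is perfect and satisfies $\pP^\dag/\ep\pP^\dag\cong\pP$ in $D^b(Z)$.
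\end{prop}

We first describe deformed modules by cochains. For $\oO_Z$-modules $E,E'$, put
\begin{equation}\label{CEE}
C^\bullet(E,E')=C^\bullet(\mathcal{H}om_\CC(E,E'))=\Hom_{\oO_Z}(B_\bullet\otimes_{\oO_Z}E,E').
\end{equation}
Write $w=(\alpha,\beta,\gamma)$. Letting functions act by multiplication, we regard $w$ as a cocycle in $C^2(E,E)$.

\begin{lem}\label{dict}
(i) Suppose that $\theta=(g,h)\in C^1(E,E)$ satisfies $D\theta=w$. Then the sheaves $E|_{U_i}\otimes_\CC\Lambda$, with
$$a*m=am+\ep h_i(a)m,\qquad\psi_{ij}=1-\ep g_{ij},$$
form an object $E_\theta$ of $\Mod(Z,w)$.

(ii) Let $E'_{\theta'}$ be another such object and $f\colon E\to E'$ an $\oO_Z$-linear map. If $s\in C^0(E,E')$ satisfies $Ds=f\theta-\theta'f$, then the maps $f+\ep s_i$ form a morphism $E_\theta\to E'_{\theta'}$.
\end{lem}
\pf We compare coefficients of $\ep$. Associativity of the action, linearity of $\psi_{ij}$, and the twisted cocycle condition read respectively
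\begin{align*}
ah_i(a')+h_i(a)a'&=h_i(aa')+\gamma(a,a'),\\
h_i(a)-g_{ij}a&=h_j(a)+\beta_{ij}(a)-ag_{ij},\\
g_{jk}+g_{ij}&=g_{ik}+\alpha_{ijk}.
\end{align*}
By (\ref{D}), these are the components of $D\theta=w$. Taking $a=a'=1$ in the first gives $h_i(1)=0$, so the action is unital. In (ii), linearity and compatibility with the gluing read
$$as_i-s_ia=fh_i(a)-h'_i(a)f,\qquad s_j-s_i=fg_{ij}-g'_{ij}f.$$
These are the components of $Ds=f\theta-\theta'f$.\fin

\noindent\textit{Proof of Proposition~\ref{lift}}.
Since $Z$ is smooth, $\oO_Z$ has a finite resolution by injective $\oO_Z$-modules \cite[V.2]{Ha}. Tensoring it with a bounded complex of vector bundles, we represent $\pP$ by a bounded complex $(I,d)$ of injectives. By (\ref{CEE}), each complex $C^\bullet(I^m,I^n)$ is exact in positive degrees, and its $H^0$ is $\Hom_{\oO_Z}(I^m,I^n)$. So for all $n$ we can solve, in turn,
\begin{align*}
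D\theta&=w, &&\theta\in C^1(I^n,I^n),\\
Ds&=d\theta-\theta d, &&s\in C^0(I^n,I^{n+1}).
\end{align*}
The right side of the second equation is closed because $dw=wd$. By Lemma~\ref{dict} we obtain morphisms $d+\ep s\colon I^n_\theta\to I^{n+1}_\theta$, and
$$(d+\ep s)^2=\ep\,o,\qquad o=ds+sd.$$

We have $Do=d(d\theta-\theta d)+(d\theta-\theta d)d=0$ and $do=od$. Thus $o$ is an $\oO_Z$-linear chain map $I\to I[2]$. In the complex $\Hom^\bullet_{\oO_Z}(B\otimes I,I)$, the boundary of $\theta-s$ is
$$(D\theta+d\theta-\theta d)-(Ds+ds+sd)=w-o.$$
Hence $o$ represents $\chi_\pP(w)=0$. As $I$ is a bounded complex of injectives, $o=dt+td$ for some $\oO_Z$-linear $t$ of degree one. Replacing $s$ by $s-t$ leaves $Ds$ unchanged and makes $o=0$.

Now $I^\dag=(I_\theta,d+\ep s)$ is a bounded complex of $\Lambda$-flat objects of $\Mod(Z,w)$, with $\ep I^\dag\cong I^\dag/\ep I^\dag=I$. It has coherent cohomology by (\ref{dev}), and finite Tor-amplitude by Lemma~\ref{flat}. Truncating a flat resolution of $I^\dag$ far enough to the left therefore gives a bounded flat resolution $\pP^\dag$. By Lemma~\ref{flat} again, $\pP^\dag/\ep\pP^\dag\cong\pP$.

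Locally, coherence allows us to carry out the same truncation with free modules of finite rank. The last term is then flat and finitely presented. It is locally free because the stalks of $\oO_Z^w$ are local rings. So $\pP^\dag$ is perfect.\fin

We return to $Z=X\times Y$, with $\pP^\dag$ given by (\ref{zero}) and Proposition~\ref{lift}.

\medskip
\noindent\textit{Proof of Theorem~\ref{mt}}.
The terms of $\pP^\dag$ are $\Lambda$-flat, and modulo $\ep$ they are flat over $p_1^{-1}\oO_X$. By Lemma~\ref{flat} they are flat over $p_1^{-1}\oO_X^u$. Let $\mathcal{G}^\bullet$ be the Godement resolution, canonically truncated in degree $\dim Z$. Its terms are exact functors which commute with restriction to open sets. Their values are acyclic on every open set, the last one by Grothendieck's vanishing theorem. Hence $\Phi^\dag$ is computed by
$$T(F)=p_{2*}\,\mathcal{G}^\bullet\bigl(\pP^\dag\otimes_{p_1^{-1}\oO_X^u}p_1^{-1}F\bigr),$$
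which is a bounded complex of \emph{exact $\Lambda$-linear} functors $\Mod(X,u)\to\Mod(Y,v)$. We apply $T$ to complexes by taking total complexes.

If $F$ is killed by $\ep$, the tensor product equals $(\pP^\dag/\ep\pP^\dag)\otimes_{\oO_Z}p_1^*F$. So on $D^-(X)$ the functor $T$ computes $\Phi^-$, and this is the left square of (\ref{diagram}). Since $i_*\Coh(X)$ generates $D^b(X,u)$, it also follows that $\Phi^\dag$ takes $D^b(X,u)$ into $D^b(Y,v)$.

An exact $\Lambda$-linear functor preserves the kernel, image and cokernel of $\ep$. Represent $F\in D^b(X,u)$ by a bounded above complex of flat objects. Then $TF$ is a bounded above complex of $\Lambda$-flat objects, and Lemma~\ref{flat} gives
$$\dL i^*TF=TF/\ep TF=T(F/\ep F)=\Phi^-(\dL i^*F).$$
This is the right square of (\ref{diagram}).

Moreover $T$ carries the projection $F\to F/\ep F$ to the projection $TF\to TF/\ep TF$. These projections are the units of the adjunctions $(\dL i^*,i_*)$. So for $G\in D^b(X)$ we have a commutative square of Hom groups in derived categories,
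$$\begin{CD}
\Hom_X(F/\ep F,G) @>{\sim}>> \Hom_{(X,u)}(F,i_*G)\\
@V{\Phi^-}VV @VV{\Phi^\dag}V\\
\Hom_Y(TF/\ep TF,TG) @>{\sim}>> \Hom_{(Y,v)}(TF,i_*TG).
\end{CD}$$
The left arrow is bijective, hence so is the right one. The objects $i_*G$ generate $D^b(X,u)$, so $\Phi^\dag$ is fully faithful by the five lemma. Its essential image is then a triangulated subcategory containing $i_*\Phi(D^b(X))=i_*D^b(Y)$. It is therefore all of $D^b(Y,v)$.\fin

\section{Example}

\subsection*{Line bundles}
The following computation is not needed for the proof. It shows how the Atiyah class reappears when one tries to solve $D\theta=u$ with connections.

Let $L$ be a line bundle on $X$. Choose connections $\nabla_i$ on $L|_{U_i}$, and put $\omega_{ij}=\nabla_j-\nabla_i$. Define $\theta=(g,h)\in C^1(L,L)$ by
$$h_i(a)m=\langle\gamma,da\wedge\nabla_im\rangle,\qquad
g_{ij}m=-\langle\beta_{ij},\nabla_im\rangle-\langle\gamma,\nabla_im\wedge\omega_{ij}\rangle.$$
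The formula for $h_i$ is the one used in \cite[Section 6]{To}. The Leibniz rule gives $bh=\gamma$ and $bg-\delta h=\beta$. So $u-D\theta$ has a single component, namely
$$(\alpha-\delta g)_{ijk}=\alpha_{ijk}+\langle\beta_{jk},\omega_{ij}\rangle+\langle\gamma,\omega_{ij}\wedge\omega_{jk}\rangle.$$
In terms of the Atiyah class $a(L)=[\nabla_i-\nabla_j]\in H^1(X,\Omega_X)$, this says
$$\chi_L(u)=\alpha+\beta\cdot a(L)+\gamma\cdot a(L)^2\in H^2(X,\oO_X).$$
For a line bundle we thus recover the obstruction of \cite[Proposition 6.1]{To}.

\end{document}
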